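\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Pd}{\mathrm{P}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[A short proof of $L^p-L^q$ compensated compactness]{A short proof of compensated compactness in the $L^p-L^q$ setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^p-L^q$ compensated compactness theorem of Mi\v{s}ur and Mitrovi\'c, which allows fractional derivatives and measurable coefficients. The proof includes the construction of the $H$-distributions as functionals on a Bochner space, and their localisation principle. Both are read off from one commutation lemma, which we also prove. No assumption on the supports of the sequences is needed. As an illustration, we pass to the limit in a product of solutions to two equations without common characteristic directions.
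\end{abstract}

\maketitle

\section{Introduction}

A priori estimates for approximate solutions of a nonlinear equation usually give only weak convergence, and a product of weakly convergent sequences may have the wrong limit. The equations satisfied by the factors restrict their oscillations, however, and this is sometimes enough to identify the limit. That is the idea of compensated compactness, due to F.~Murat and L.~Tartar \cite{Mur,Tar79}. Variable coefficients became accessible through the $H$-measures of Tartar and G\'erard \cite{Tar90,Ger}, and Panov \cite{Pan} treated ultra-parabolic constraints with discontinuous coefficients. These results on variable coefficients concern sequences bounded in $L^p$ with $p\geq2$. Mi\v{s}ur and Mitrovi\'c \cite{MM} reached $p<2$ by using $H$-distributions, a notion introduced by Antoni\'c and Mitrovi\'c \cite{AM} (see \cite{AEM,EKM} for later developments).

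We begin with the setting. Fix exponents and orders of differentiation such that
$$
1<p,q,t<\infty,\qquad \frac1p+\frac1q+\frac1t=1,\qquad \alpha_k\in\N\ \text{ or }\ \alpha_k>d\quad(k=1,\dots,d).
$$
A prime denotes the conjugate exponent, so that $t'=pq/(p+q)$. Suppose that
\begin{equation}\label{weak}
\uu_r\wto\uu\ \text{ in }L^p(\R^d;\R^N),\qquad \vv_r\wto\vv\ \text{ in }L^q(\R^d;\R^N),
\end{equation}
and that, for $s=1,\dots,M$,
\begin{equation}\label{constraint}
\sum_{j=1}^N\sum_{k=1}^d\partial_{x_k}^{\alpha_k}(a_{sjk}u_{jr})\to0\quad\text{in }W^{-\alpha_1,\dots,-\alpha_d;p}(\R^d).
\end{equation}
We are interested in the limit of
$$
Q(x;\uu_r,\vv_r)=\sum_{j,m=1}^Nq_{jm}(x)\,u_{jr}v_{mr}.
$$
Of the coefficients we require that
\begin{equation}\label{coef}
a_{sjk}\in L^\tau(\R^d)\ \text{ for some }\tau\in[t,\infty],\qquad q_{jm}\in L^t_{loc}(\R^d).
\end{equation}

To the sequences $(\uu_r-\uu)$ and $(\vv_r-\vv)$ one attaches a matrix of $H$-distributions. The \emph{strong consistency condition} (Definition~\ref{scc} below) asks that the symbol of \eqref{constraint} annihilate the columns of this matrix, and that its pairing with $Q$ be non-negative. The main theorem of \cite{MM} reads as follows.

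\begin{theorem}[{\cite[Theorem 14]{MM}}]\label{MMthm}
Let \eqref{weak} and \eqref{constraint} hold for sequences supported in a fixed compact set. Let $1<\bar s<t'$, let $a_{sjk}\in L^{\bar s'}(\R^d)$, and let $q_{jm}\in L^{t_1}(\R^d)$ with $t_1\geq\bar s'$. If $Q(x;\uu_r,\vv_r)\to\omega$ in $\DD'(\R^d)$ and the strong consistency condition is satisfied, then $Q(x;\uu,\vv)\leq\omega$. If the condition is satisfied with equality, then $Q(x;\uu,\vv)=\omega$.
\end{theorem}

The last step of the proof is brief, in \cite{MM} as well as here. The work lies in two earlier steps. Since the coefficients are only measurable, one shows that the $H$-distributions are continuous on a Bochner space of functions of $x$ with values in a space of symbols. One then proves the localisation principle for them. We shall prove both facts in full.

The continuity was obtained by Lazar and Mitrovi\'c \cite{LM1,LM2} through an extension criterion for bilinear functionals, which calls for a pointwise dominating function. They construct that function as a monotone limit of maxima over a countable family of symbols, and estimate it by smoothing the indicators of the sets where the maxima are attained. The proof in \cite{MM} follows this route for bounded $(\vv_r)$, with a splitting into even and odd symbols. It then reaches $L^q$ by truncation and a further weak-$*$ limit.

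Our proof omits the criterion, the dominating function, the splitting and the truncation. We observe that an indicator function multiplying one of the two sequences may be placed on both. The bound on simple functions is then H\"older's inequality with the exponents $t,p,q$, and the extension follows by density. The idea of combining commutation with disjoint supports belongs to the earlier proofs, where it appears inside the estimate of the maxima, and the exponent $t$ already occurs in \cite{LM2}. A second saving comes from allowing two different symbols in the commutation lemma. The localisation principle then needs no separate treatment of low frequencies. Nor does it need the compact supports which \cite{MM} imposes for fractional orders.

Section 2 contains the proof, followed by the variant for conjugate exponents. Section 3 gives an example in which the consistency condition follows from the equations alone.

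\section{The main result}

We write $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$ and $\A_\theta f=(\theta\hat f)^\vee$, and $\|\cdot\|_\ell$ is the norm of $L^\ell=L^\ell(\R^d)$. A bounded function $\theta$ will be called a \emph{multiplier} if $\A_\theta$ is bounded on $L^\ell$ for all $1<\ell<\infty$. We use the Marcinkiewicz theorem in the following form \cite[Section 5.2]{Gra}.

\begin{theorem}\label{marc}
If $\theta\in C^d(\R^d\setminus\{0\})$ and $|\xi^\beta\partial^\beta\theta(\xi)|\leq K$ for all $\xi\neq0$ and $|\beta|\leq d$, then $\|\A_\theta\|_{L^\ell\to L^\ell}\leq C_{d,\ell}K$ for $1<\ell<\infty$.
\end{theorem}

The derivative $\partial_{x_k}^{\alpha_k}$ has the symbol $\sigma_k(\xi)=(2\pi i\xi_k)^{\alpha_k}$. For $\lambda>0$, put
$$
\delta_\lambda\xi=(\lambda^{1/\alpha_1}\xi_1,\dots,\lambda^{1/\alpha_d}\xi_d),\qquad
\rho(\xi)=\Big(\sum_{k=1}^d|\xi_k|^{2\alpha_k}\Big)^{1/2},\qquad \Pd=\{\rho=1\}.
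$$
The functions $\sigma_k$ and $\rho$ are homogeneous of degree one under $\delta_\lambda$. By the assumption on $\alpha_k$, they are of class $C^d$ away from the origin. Let $E=C^d(\Pd)$, a separable Banach space of complex functions. We extend $\psi\in E$ to the $\delta_\lambda$-invariant function $\psi_\Pd(\xi)=\psi(\delta_{1/\rho(\xi)}\xi)$, and abbreviate $\A_{\psi_\Pd}$ to $\A_\psi$.

The functions $\xi^\beta\partial^\beta\psi_\Pd$ are invariant too, so they are bounded by their maxima on the compact set $\Pd$. Theorem~\ref{marc} therefore gives
\begin{equation}\label{mult}
\|\A_\psi f\|_\ell\leq C_\ell\|\psi\|_E\|f\|_\ell,\qquad1<\ell<\infty.
\end{equation}
Invariance also gives $\psi_\Pd(\xi+\eta)=\psi_\Pd(\delta_{1/\rho(\xi)}\xi+\delta_{1/\rho(\xi)}\eta)$. Since $\psi_\Pd$ is uniformly continuous near $\Pd$, for each $\eta\in\R^d$ we have
\begin{equation}\label{slow}
\psi_\Pd(\xi+\eta)-\psi_\Pd(\xi)\to0\quad\text{as }|\xi|\to\infty.
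\end{equation}

The next statement is a two-symbol form of Tartar's first commutation lemma (\cite[Lemma 1.7]{Tar90}, \cite[Lemma 28.2]{Tar09}; see also \cite{Cor}). Passing from $L^2$ to other exponents by interpolation is customary in this context \cite{AM,AMM,LM2}.

\begin{lemma}\label{comm}
Let $\theta_1,\theta_2$ be multipliers such that, for each $\eta\in\R^d$, $\theta_1(\xi+\eta)-\theta_2(\xi)\to0$ as $|\xi|\to\infty$. If $\zeta\in C_c^\infty(\R^d)$ and $w_r\wto0$ in $L^\ell$, $1<\ell<\infty$, then
$$
\A_{\theta_1}(\zeta w_r)-\zeta\A_{\theta_2}w_r\to0\quad\text{in }L^{\ell_1}\text{ for every }1<\ell_1\leq\ell.
$$
\end{lemma}

\begin{proof}
Put $Tf=\A_{\theta_1}(\zeta f)-\zeta\A_{\theta_2}f$. As $\zeta$ has compact support, $(Tw_r)$ is bounded in all the spaces $L^{\ell_1}$ in question. By H\"older's inequality, it suffices to treat $\ell_1=\ell$.

Let $S_\eps$ be the Gaussian convolution with the symbol $\gamma_\eps(\xi)=e^{-\eps|\xi|^2}$. Its kernel lies in $L^{\ell'}$, so it turns a weakly null sequence in $L^\ell$ into a uniformly bounded sequence tending to zero at every point. For fixed $\eps$, dominated convergence thus gives
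$$
TS_\eps w_r=\A_{\theta_1}(\zeta S_\eps w_r)-\zeta S_\eps\A_{\theta_2}w_r\to0\quad\text{in }L^\ell.
$$

It remains to show that $\|T(I-S_\eps)\|_{L^\ell\to L^\ell}\to0$ as $\eps\to0$. These norms are bounded in $\eps$ for every exponent in $(1,\infty)$, so the Riesz--Thorin theorem reduces the claim to $\ell=2$. Now
$$
\widehat{Tf}(\xi)=\int\hat\zeta(\eta)\big(\theta_1(\xi)-\theta_2(\xi-\eta)\big)\hat f(\xi-\eta)\,d\eta,
$$
and Plancherel's theorem and Minkowski's inequality yield
$$
\|T(I-S_\eps)\|_{L^2\to L^2}\leq\int|\hat\zeta(\eta)|\,\big\|\big(\theta_1(\cdot+\eta)-\theta_2\big)(1-\gamma_\eps)\big\|_\infty\,d\eta.
$$
The $L^\infty$ norm is at most $\|\theta_1\|_\infty+\|\theta_2\|_\infty$. It tends to zero for each $\eta$, because the first factor vanishes at infinity, while $0\leq1-\gamma_\eps\leq1$ and $1-\gamma_\eps\to0$ locally uniformly. Dominated convergence finishes the proof.
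\end{proof}

We can now construct the $H$-distributions. Since $E$ is separable, the dual of $L^t(\R^d;E)$ is the space $L^{t'}_{w*}(\R^d;E')$ of weakly-$*$ measurable maps $\mu:\R^d\to E'$ with $\|\mu(\cdot)\|_{E'}\in L^{t'}$ \cite[Chapter 8]{Edw}. This identification serves only to let us speak of $\mu(x)$.

\begin{theorem}\label{exist}
Let $u_r\wto0$ in $L^p$, and let $(v_r)$ be bounded in $L^q$. Along a subsequence, there is a unique continuous linear functional $\mu$ on $L^t(\R^d;E)$ such that
\begin{equation}\label{Hdist}
\langle\mu,\varphi\otimes\psi\rangle=\lim_{r\to\infty}\int\A_\psi(\varphi u_r)\,\overline{v_r}\,dx,\qquad\varphi\in L^t,\ \psi\in E.
\end{equation}
It is called the $H$-distribution of $(u_r)$ and $(v_r)$.
\end{theorem}

\begin{proof}
Since $1/q'=1/t+1/p$, H\"older's inequality and \eqref{mult} give
\begin{equation}\label{basic}
\Big|\int\A_\psi(\varphi f)\,\overline g\,dx\Big|\leq C_{q'}\|\psi\|_E\|\varphi\|_t\|f\|_p\|g\|_q.
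\end{equation}
By this bound and the separability of $L^t$ and $E$, the limit in \eqref{Hdist} exists for all $\varphi$ and $\psi$ along a diagonal subsequence. It is bilinear, so it defines a linear functional $B$ on the algebraic tensor product $L^t\otimes E\subset L^t(\R^d;E)$.

Let $\chi$ be the indicator of a set of finite measure. Then $\chi u_r\wto0$ in $L^p$, and $1<q'<p$. By \eqref{slow} and Lemma~\ref{comm},
$$
\big\|\A_\psi(\zeta\chi u_r)-\zeta\A_\psi(\chi u_r)\big\|_{q'}\to0,\qquad\zeta\in C_c^\infty(\R^d).
$$
This norm is at most $(C_{q'}+C_p)\|\psi\|_E\|\zeta\|_t\|u_r\|_p$, so by density the convergence holds for every $\zeta\in L^t$. The choice $\zeta=\chi$ gives
\begin{equation}\label{both}
B(\chi\otimes\psi)=\lim_{r\to\infty}\int\A_\psi(\chi u_r)\,\overline{\chi v_r}\,dx.
\end{equation}

Consider a simple function $\Phi=\sum_n\chi_n\otimes\psi_n$, where the $\chi_n$ are the indicators of finitely many disjoint sets of finite measure. Apply \eqref{both} and \eqref{basic} to each term, and then H\"older's inequality with the exponents $t,p,q$ to the sum:
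\begin{align*}
|B(\Phi)|&\leq C_{q'}\limsup_{r\to\infty}\sum_n\big(\|\psi_n\|_E\|\chi_n\|_t\big)\,\|\chi_nu_r\|_p\,\|\chi_nv_r\|_q\\
&\leq C_{q'}\|\Phi\|_{L^t(\R^d;E)}\,\sup_r\|u_r\|_p\|v_r\|_q.
\end{align*}
Simple functions are dense in $L^t(\R^d;E)$, so exactly one continuous functional $\mu$ agrees with $B$ on them. Both sides of \eqref{Hdist} are continuous in $\varphi\in L^t$ and coincide for simple $\varphi$. Hence they coincide for all $\varphi$.
\end{proof}

\begin{remark}\label{compare}
For real $\psi$, the integral in \eqref{Hdist} equals $\int\varphi u_r\overline{\A_\psi v_r}\,dx$. Thus $\mu$ is the $H$-distribution of \cite[Theorem 9]{MM}, extended linearly to complex symbols. If all $u_r$ vanish outside a compact set, so does $\mu$. In that case $\mu\in L^{\bar s}_{w*}(\R^d;E')$, and \eqref{Hdist} holds for $\varphi\in L^{\bar s'}$, for every $1<\bar s\leq t'$. This contains the range $1<\bar s<t'$ of \cite{MM}. Uniformly compactly supported sequences $(v_r)$ bounded in $L^\infty$ are covered by taking $q$ finite and large.
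\end{remark}

We turn to the constraint. Put $\kappa=(1+\rho^2)^{1/2}$. The functions $1/\kappa$ and $\sigma_k/\kappa$ are multipliers. Indeed, they are the restrictions to $\xi_0=1$ of
$$
\xi_0\,(\xi_0^2+\rho(\xi)^2)^{-1/2}\quad\text{and}\quad\sigma_k(\xi)\,(\xi_0^2+\rho(\xi)^2)^{-1/2}.
$$
These are of class $C^d$ on $\R^{1+d}\setminus\{0\}$ and invariant under $(\xi_0,\xi)\mapsto(\lambda\xi_0,\delta_\lambda\xi)$, so the bounds required in Theorem~\ref{marc} follow as before. The space $W^{-\alpha_1,\dots,-\alpha_d;p}(\R^d)$ is normed by $G\mapsto\|\A_{1/\kappa}G\|_p$, and \eqref{constraint} means that
\begin{equation}\label{F}
F_s\uu_r:=\sum_{j,k}\A_{\sigma_k/\kappa}(a_{sjk}u_{jr})\to0\quad\text{in }L^p.
\end{equation}
One may instead define this space as the dual of $\{g\in L^{p'}:\partial_{x_k}^{\alpha_k}g\in L^{p'}\text{ for all }k\}$. Then \eqref{F} still follows, because $\A_{1/\kappa}$ maps $L^{p'}$ boundedly into the latter space.

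The localisation principle is a second application of Lemma~\ref{comm}.

\begin{proposition}\label{loc}
Assume \eqref{weak}--\eqref{coef}, and let $\mu_{jm}$ be the $H$-distributions of $(u_{jr}-u_j)$ and $(v_{mr}-v_m)$ along a common subsequence. Then, for all $s$ and $m$,
\begin{equation}\label{locrel}
\sum_{j=1}^N\sum_{k=1}^da_{sjk}(x)\,\sigma_k\,\mu_{jm}(x)=0\quad\text{in }E',\ \text{ for a.e. }x\in\R^d.
\end{equation}
\end{proposition}

\begin{proof}
Let $1/\ell=1/p+1/\tau$, so that $q'\leq\ell\leq p$. The operator $F_s$ is bounded from $L^p$ to $L^\ell$, hence weakly continuous, and \eqref{F} forces $F_s\uu=0$. We may therefore assume that $\uu=0$.

Fix $\psi\in E$ and $\zeta\in C_c^\infty(\R^d)$. By \eqref{slow}, and since $\rho/\kappa\to1$ at infinity, Lemma~\ref{comm} applies to
$$
\theta_1=(\psi\sigma_k)_\Pd=\psi_\Pd\,\sigma_k/\rho,\qquad\theta_2=\psi_\Pd\,\sigma_k/\kappa,\qquad w_r=a_{sjk}u_{jr}.
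$$
Summing over $j$ and $k$, we obtain
$$
\sum_{j,k}\A_{\psi\sigma_k}(\zeta a_{sjk}u_{jr})-\zeta\A_\psi F_s\uu_r\to0\quad\text{in }L^{q'}.
$$
The last term tends to zero in $L^{q'}$ by \eqref{F}. Multiply by $v_{mr}-v_m$ and integrate. As $\zeta a_{sjk}\in L^t$, formula \eqref{Hdist} gives
$$
\int\zeta(x)\sum_{j,k}a_{sjk}(x)\langle\mu_{jm}(x),\sigma_k\psi\rangle\,dx=0.
$$
Since $\zeta$ is arbitrary, \eqref{locrel} follows on letting $\psi$ run through a countable dense subset of $E$.
\end{proof}

\begin{definition}[{\cite[Definition 13]{MM}}]\label{scc}
A matrix $[\mu_{jm}]$ satisfies the \emph{strong consistency condition} if \eqref{locrel} holds for all $s$ and $m$, and
\begin{equation}\label{sign}
\sum_{j,m=1}^N\langle\mu_{jm},\phi q_{jm}\otimes1\rangle\geq0\quad\text{for all non-negative }\phi\in C_c^\infty(\R^d).
\end{equation}
\end{definition}

In the notation of \cite{MM}, the first requirement says that the columns belong to $\Lambda_\DD$. The hypotheses of Theorem~\ref{MMthm} imply \eqref{coef} with $\tau=\bar s'>t$. In view of Remark~\ref{compare}, that theorem is contained in the following one.

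\begin{theorem}\label{main}
Assume \eqref{weak}--\eqref{coef}, and let $Q(x;\uu_r,\vv_r)\to\omega$ in $\DD'(\R^d)$. Along a subsequence, $(\uu_r-\uu)$ and $(\vv_r-\vv)$ have a matrix of $H$-distributions $\mu_{jm}\in L^{t'}_{w*}(\R^d;E')$. Every such matrix satisfies \eqref{locrel}. It satisfies the strong consistency condition if and only if
$$
Q(x;\uu,\vv)\leq\omega\quad\text{in }\DD'(\R^d),
$$
and equality holds here if and only if it holds in \eqref{sign}.
\end{theorem}

\begin{proof}
The first two assertions are Theorem~\ref{exist} and Proposition~\ref{loc}. For $\phi\in C_c^\infty(\R^d)$ we have $\phi q_{jm}v_m\in L^{p'}$ and $\phi q_{jm}u_j\in L^{q'}$. Expanding $Q$ and using \eqref{weak} in the mixed terms, we find
\begin{equation}\label{defect}
\langle\omega-Q(x;\uu,\vv),\phi\rangle=\lim_{r\to\infty}\int\phi\,Q(x;\uu_r-\uu,\vv_r-\vv)\,dx.
\end{equation}
By \eqref{Hdist} with $\varphi=\phi q_{jm}\in L^t$ and $\psi=1$, this limit is the sum in \eqref{sign}.
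\end{proof}

The result for conjugate exponents \cite[Corollary 15]{MM} follows by the approximation used there. Let $T_l(z)=z$ for $|z|<l$ and $T_l(z)=0$ otherwise, and let $T_l$ act on vectors componentwise.

\begin{corollary}
Assume \eqref{weak} with $p'$ in place of $q$, and \eqref{constraint} with $a_{sjk}\in L^\infty$. Let $q_{jm}\in L^\infty_{loc}$ and $Q(x;\uu_r,\vv_r)\to\omega$ in $\DD'(\R^d)$. Suppose that $|v_{mr}|\leq V\in L^{p'}$ for all $m$ and $r$, and that $T_l(\vv_r)\wto\hh^l$ in $L^{p'}$ for each $l\in\N$.

If, for each $l$, the $H$-distributions of $(\uu_r-\uu)$ and $(T_l(\vv_r)-\hh^l)$ satisfy the strong consistency condition, then $Q(x;\uu,\vv)\leq\omega$. If they satisfy it with equality, then $Q(x;\uu,\vv)=\omega$.
\end{corollary}

\begin{proof}
For fixed $l$, the truncated sequence is bounded in $L^{p'}\cap L^\infty$. Theorem~\ref{exist}, with any finite $q>p'$, therefore provides the $H$-distributions $\mu^l_{jm}$. Each component of $\vv_r-T_l(\vv_r)$ has $L^{p'}$ norm at most $\eps_l=\|V\mathbf 1_{\{V\geq l\}}\|_{p'}$, and so does each component of the weak limit $\vv-\hh^l$. Identity \eqref{defect} holds with the same proof. Comparing it with \eqref{Hdist}, we get from H\"older's inequality
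$$
\Big|\langle\omega-Q(x;\uu,\vv),\phi\rangle-\sum_{j,m}\langle\mu^l_{jm},\phi q_{jm}\otimes1\rangle\Big|\leq C\eps_l,
$$
with $C$ independent of $l$. Since $\eps_l\to0$, both assertions follow.
\end{proof}

\section{Application}

Theorem~\ref{main} shows that \eqref{sign} is equivalent to the desired inequality, so in applications it has to be derived from the equations. In \cite{MM} this is undertaken for a parabolic equation, which we do not revisit. The following example shows how the pointwise relation \eqref{locrel} is used. Its $L^2$ version with continuous coefficients is a familiar consequence of the localisation of $H$-measures \cite{Ger,Tar90}. Division by a symbol that is non-degenerate only for almost every $x$ is used in \cite{LM2}.

\begin{theorem}
Let $u_r\wto u$ in $L^p$ and $v_r\wto v$ in $L^q$ be real sequences, and let $a_k,b_k\in L^\tau$ with $\tau\in[t,\infty]$. Suppose that
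$$
\sum_k\partial_{x_k}^{\alpha_k}(a_ku_r)\to0\quad\text{and}\quad\sum_k\partial_{x_k}^{\alpha_k}(b_kv_r)\to0
$$
in $W^{-\alpha_1,\dots,-\alpha_d;p}(\R^d)$ and $W^{-\alpha_1,\dots,-\alpha_d;q}(\R^d)$, respectively. If, for almost every $x$, the symbols $a(x)=\sum_ka_k(x)\sigma_k$ and $b(x)=\sum_kb_k(x)\sigma_k$ have no common zero on $\Pd$, then $u_rv_r\wto uv$ in $L^{t'}$.
\end{theorem}

\begin{proof}
The products are bounded in $L^{t'}$, so it suffices to identify the weak limit $\omega$ of an arbitrary weakly convergent subsequence. Along a further subsequence, let $\mu$ be the $H$-distribution of $(u_r-u)$ and $(v_r-v)$, and let $\nu$ be that of the same sequences in the opposite order. Commuting $\zeta\in C_c^\infty(\R^d)$ with $\A_\psi$ by Lemma~\ref{comm}, and using $\A_\psi^*=\A_{\bar\psi}$, we get
$$
\langle\nu,\zeta\otimes\psi\rangle=\overline{\langle\mu,\bar\zeta\otimes\bar\psi\rangle}.
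$$
Proposition~\ref{loc} gives $a(x)\mu(x)=0$ and $b(x)\nu(x)=0$ almost everywhere. By the last display, the second relation says that $\overline{b(x)}\mu(x)=0$. Hence
$$
\big(|a(x)|^2+|b(x)|^2\big)\mu(x)=0.
$$
For almost every $x$, the factor in parentheses is positive on $\Pd$, so its reciprocal belongs to $E$. Thus $\mu=0$, and Theorem~\ref{main} gives $\omega=uv$.
\end{proof}

\end{document}
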